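\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{q^\star}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{A Short Proof of the Streaming Lower Bound\\ for Hypergraph Two-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the hyperedges of an $n$-uniform hypergraph, at most $q$ in number, are read once by a deterministic algorithm, which must then output a proper two-coloring. Radhakrishnan, Shannigrahi and Venkat showed that on $n^2$ vertices this takes $\Omega(\min\{q,\m(n)\}/n)$ bits of space, where $\m(n)$ is the least number of hyperedges in an $n$-uniform hypergraph that is not two-colorable. We give a two-paragraph proof of their theorem, based on the pigeonhole principle. It yields the stronger, explicit bound $\frac{1}{2n}\min\{q,\binom{2n-1}{n}\}$ whenever there are at least $2n-1$ vertices.
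\end{abstract}

\section{Introduction}

A hypergraph is \emph{$n$-uniform} if each of its hyperedges is a set of $n$ vertices. A red--blue coloring of the vertices is \emph{proper} if both colors appear in every hyperedge, and a hypergraph with such a coloring is said to be two-colorable, or to have Property~B. The standard example without this property is
\[
K=\binom{[2n-1]}{n},
\]
the family of all $n$-subsets of a set of $2n-1$ vertices: in any two-coloring, some $n$ of these vertices get the same color.

\medskip
In the \emph{streaming model}, an algorithm sees the hyperedges one after another and has too little memory to keep them all. Radhakrishnan, Shannigrahi and Venkat~\cite{RSV} proved that a deterministic algorithm needs space nearly linear in the number of hyperedges, even when this number is small enough to guarantee a proper coloring. The purpose of this note is to give a simpler proof of that theorem.

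\medskip
The idea is to make the algorithm color $K$. With $s$ bits of memory, many streams of $s$ hyperedges from $K$ must end in the same state, so many that between them they contain at least half of $K$. We repeat this on what is left. After at most $2n$ steps we have a family of short streams that the algorithm cannot tell apart and whose union is $K$. No coloring is proper for all of them.

\subsection{Prior Work on Property B and Streaming}

Let $\m(n)$ be the least number of hyperedges in an $n$-uniform hypergraph without Property~B. Erd\H{o}s~\cite{Erdos63,Erdos64} proved that $2^{n-1}\le \m(n)=O(n^22^n)$, and Radhakrishnan and Srinivasan~\cite{RS} raised the lower bound to $\Omega(\sqrt{n/\ln n}\,2^n)$. Their coloring procedure can be run as a randomized streaming algorithm in small space~\cite{RSV}. Cherkashin and Kozik~\cite{CK} gave a short proof of the same bound, and noted that the procedure behind it also adapts to streams. Our concern is with deterministic algorithms.

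The lower bound in~\cite{RSV} is proved through a multi-player communication game. For each partial transcript, the authors consider the colorings that can still be output, and the \emph{shadow} of this list, namely the hyperedges that some coloring in it leaves monochromatic. They use random hypergraphs to show that the smallest shadow shrinks geometrically from player to player, and compare the outcome with an estimate for the shadow of a single coloring.

Related arguments have since been used for other problems, and we borrow from two of them. Assadi, Chen and Sun~\cite{ACS} proved a lower bound for graph coloring by forcing the union of the inputs consistent with one memory state to contain a large clique. Their tool is a compression lemma for random subgraphs, and Czumaj, Peng, Shi and Sohler~\cite{CPSS} extended their result to hypergraphs of fixed uniformity. We take from~\cite{ACS} the idea of looking at this union.

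Closest to our proof is Stoeckl's lower bound for finding an item that is missing from a stream~\cite[Theorem~11]{Stoeckl}. It repeatedly halves the set of outputs that remain possible, using a reduction from the \textsc{Avoid} communication problem of Chakrabarti, Ghosh and Stoeckl~\cite{CGS}. Lemma~\ref{lem:cover} below is a direct form of this halving argument, and inequality~\eqref{eq:count} is the count behind the lower bound for \textsc{Avoid}.

\section{Our results}

Let $s^D(v,q,n)$ denote the space that a deterministic one-pass algorithm needs in order to two-color $n$-uniform hypergraphs with $v$ vertices and at most $q$ hyperedges.

\begin{theorem}\label{thm:main}
For all $n\ge2$, $v\ge 2n-1$ and $q\ge1$,
\[
s^D(v,q,n)\ \ge\ \frac{1}{2n}\,\min\left\{q,\binom{2n-1}{n}\right\}.
\]
\end{theorem}

Since $n^2\ge 2n-1$ and $\m(n)\le|K|=\binom{2n-1}{n}$, the theorem of Radhakrishnan, Shannigrahi and Venkat follows at once.

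\begin{cor}[{\cite[Theorem~2.1]{RSV}}]
$s^D(n^2,q,n)=\Omega(\min\{q,\m(n)\}/n)$.
\end{cor}

The bound in the corollary stops growing at $q=\m(n)=O(n^22^n)$, while that of Theorem~\ref{thm:main} grows until $q=\Theta(4^n/\sqrt n)$. Our main contribution, however, is the proof, which makes two simplifications.

\begin{itemize}
\item All inputs are taken from the fixed hypergraph $K$. There, finding a proper coloring is the same problem as finding a missing hyperedge, so shadows and estimates of their size are not needed.
\item The induction builds the indistinguishable streams directly. It does not track possible outputs, as in~\cite{RSV,Stoeckl}, or sample random subgraphs, as in~\cite{ACS,CPSS}, and it involves no communication problem. The output of the algorithm is examined only once, at the end.
\end{itemize}

\paragraph{Organisation of the rest of the paper:}
Section~\ref{sec:notation} fixes the model, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main}. Section~\ref{sec:comm}, which the proof does not use, shows that the same count also recovers the communication lower bounds of~\cite{RSV}.

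\section{Notation}\label{sec:notation}

The vertex set is $[v]=\{1,\dots,v\}$, and hyperedges are $n$-subsets of $[v]$. A \emph{stream} is a sequence of distinct hyperedges. The \emph{union} of a family of streams is the set of hyperedges that occur in at least one of them.

A deterministic one-pass algorithm with $s$ bits of space has at most $2^s$ states, one of which is initial. Its next state is a function of the current state and the hyperedge just read, and the coloring it outputs is a function of its final state. These functions are arbitrary, and may depend on $v$, $q$ and $n$.

A stream is \emph{legal} if it has at most $q$ hyperedges and they form a two-colorable hypergraph. Then $s^D(v,q,n)$ is the least $s$ for which some algorithm outputs a proper coloring on every legal stream. Nothing is required on other inputs. In the range of Theorem~\ref{thm:main} we have $s\ge1$, because any fixed coloring fails on some stream consisting of one hyperedge of $K$.

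\section{Deterministic streaming algorithms}\label{sec:lower}

Fix an algorithm with $s\ge1$ bits of space.

\begin{lemma}\label{lem:cover}
Let $\sigma$ be a state, $k\ge0$ an integer, and $U$ a set of fewer than $2^k$ hyperedges. Then there is a nonempty family of streams with union $U$, all of the same length $\ell\le ks$, that lead from $\sigma$ to one common state.
\end{lemma}

\begin{proof}
We use induction on $k$. If $|U|\le ks$, take a single stream that lists $U$; this covers the case $k=0$. Otherwise, consider all streams of $s$ hyperedges from $U$. By the pigeonhole principle, some family $\X$ containing at least a $2^{-s}$ fraction of them leads from $\sigma$ to one state $\tau$. Let $W$ be the union of $\X$. Every member of $\X$ is a stream of $s$ hyperedges from $W$, so
\begin{equation}\label{eq:count}
2^{-s}\ \le\ \prod_{i=0}^{s-1}\frac{|W|-i}{|U|-i}\ \le\ \left(\frac{|W|}{|U|}\right)^{s}.
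\end{equation}
Hence $|W|\ge|U|/2$, and $|U\setminus W|<2^{k-1}$. Let $\Y$ be the family given by the induction hypothesis for $\tau$ and $U\setminus W$. The concatenations $xy$ with $x\in\X$ and $y\in\Y$ repeat no hyperedge, and they form the required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the algorithm is correct and that $2ns<\min\{q,|K|\}$. Since $|K|<2^{2n}$, the lemma gives streams of length at most $2ns$, with union $K$, that all lead from the initial state to the same state. They therefore produce the same output $\chi$. Each of these streams is legal: it has fewer than $q$ hyperedges and omits some $e\in K$, and if we color the vertices of $e$ red and all others blue, then $e$ is the only monochromatic hyperedge of $K$. So $\chi$ is proper for each of the streams, and hence for their union $K$. But $K$ is not two-colorable.
\end{proof}

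\begin{remark}
As in~\cite{RSV}, the algorithm is not told the exact number of hyperedges in advance. The bound also holds under the promise that there are exactly $q$ distinct hyperedges, provided $v\ge2n+1$ and $q\le\binom{v-2}{n-2}$. (For $v=n^2$ and $n\ge7$, this allows every $q\le4^n$.) Indeed, the streams in the proof have a common length $\ell$. Append to all of them the same $q-\ell$ hyperedges, each containing the vertices $2n$ and $2n+1$. The streams still end in a common state, and each is still two-colorable, since these two vertices can be given different colors.
\end{remark}

\subsection{Deterministic communication protocols}\label{sec:comm}

In the one-round game of~\cite{RSV}, each of the players $P_1,\dots,P_{k+1}$ holds at most $q$ hyperedges on $[v]$, where $k\ge1$ and $v\ge2n-1$. For $i=1,\dots,k$ in turn, $P_i$ sends an $s$-bit message to $P_{i+1}$. The protocol is \emph{valid} if $P_{k+1}$ always outputs a coloring that is proper for the hyperedges of all the players. Taking blocks of $q$ hyperedges in place of $s$ gives the multi-player bound of~\cite[Section~4]{RSV}, whose two-player bound is the case $k=1$, $v=n^2$.

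\begin{proposition}
Let $\rho=\binom{\lceil v/2\rceil}{n}\big/\binom{v}{n}$. Every valid protocol has $s>q\left(\frac{q\rho}{2v}\right)^{1/k}$.
\end{proposition}

\begin{proof}
Following Erd\H{o}s~\cite{Erdos64}, choose $\lceil v/\rho\rceil$ hyperedges independently and uniformly at random. Under a fixed coloring each is monochromatic with probability at least $\rho$, so the expected number of proper colorings is at most $2^v(1-\rho)^{v/\rho}<1$. Thus some set $U_0$ of at most $2v/\rho$ hyperedges is not two-colorable.

For $i=1,\dots,k$, with the earlier messages fixed, we choose a nonempty family $\X_i$ of inputs on which $P_i$ sends the same message. We fix that message, and obtain $U_i$ by deleting the union of $\X_i$ from $U_{i-1}$. If $|U_{i-1}|\le q$, take $\X_i=\{U_{i-1}\}$. Otherwise, take the $q$-subsets of $U_{i-1}$ that produce the most frequent message. As in~\eqref{eq:count}, their union $W$ satisfies $2^{-s}\le(|W|/|U_{i-1}|)^q$. In both cases,
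\[
|U_i|\ \le\ (1-2^{-s/q})\,|U_{i-1}|\ \le\ \frac{s}{q}\,|U_{i-1}|.
\]
If $|U_k|\le q$, we can give $U_k$ to the last player. The output must then be proper for $U_k$ and for every member of every $\X_i$, and hence for $U_0$, which is impossible. Therefore $q<|U_k|\le(s/q)^k\cdot 2v/\rho$.
\end{proof}

\section{Conclusion}

On $2n-1$ vertices, a missing hyperedge gives a proper coloring, and a proper coloring reveals a missing hyperedge, namely any monochromatic member of $K$. Stoeckl's deterministic algorithm for finding a missing item~\cite{Stoeckl} uses $O(\sqrt{q\log q}+q\log q/\log N)$ bits on streams of length $q$ over a universe of size $N>q$. Taking $N=|K|$ shows that for $v=2n-1$ and $n^2\le q\le n^{O(1)}$, Theorem~\ref{thm:main} is tight up to a factor of $O(\log n)$.

Radhakrishnan, Shannigrahi and Venkat conjectured that a constant number of passes does not substantially help deterministic algorithms. Our argument does not address this, since streams that reach the same state in the first pass may be separated in the second.

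\end{document}
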